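\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Fd}{F_{\mathrm{diag}}}
\newcommand{\Fs}{F_{\mathrm{slack}}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
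\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Bounds on the Diagonal Frobenius Number\\ via Gomory's Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\ZZ^{k\times n}$ have rank $k$, and let $\Delta$ be the largest absolute value of its $k\times k$ sub-determinants. The \emph{diagonal Frobenius number} $\Fd(A)$ is the least integer $t\ge0$ such that every system $Ax=b$ with $b\in A\ZZ^n$ that has a real solution $x\ge t\cdot\one$ also has a nonnegative integer solution. Gribanov, Malyshev and Pardalos proved that $\Fd(A)\le\Delta+O(\log k)$. We prove that
\[
\Fd(A)\le\floor{\Delta/2},
\]
and that equality is attained for all $\Delta\ge2$ and $n>k\ge2$. We also find the exact real threshold. For every $\Delta\ge2$, a real solution with $x>(\Delta/2-1)\cdot\one$ guarantees a nonnegative integer solution, and the strict inequality cannot be relaxed.

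In the whole of this range the integer solution is found in polynomial time. No preprocessing and no base of maximum determinant are needed.

The results are proved in the more general setting of systems $Ax\le b$. There they extend to every $\Delta$ the theorem of Veselov and Chirkov that full-dimensional bimodular polyhedra contain integer points. The proofs apply Gomory's relaxation at carefully chosen points and do not use discrepancy theory.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the following feasibility problem \emph{in the standard form}.

\begin{problem}\label{pr:SF}
Given $b\in\ZZ^k$ and a matrix $A\in\ZZ^{k\times n}$ of rank $k$ with $A\ZZ^n=\ZZ^k$ (see Remark~\ref{rm:gcd}), find an integer solution of
\begin{equation}\label{eq:SF}\tag{SF}
Ax=b,\qquad x\ge\zero.
\end{equation}
\end{problem}

The problem is NP-hard, but it always has a solution when $b$ lies deep in the cone of $A$. The required depth is measured by a quantity introduced by Aliev and Henk \cite{AH}. We use its integer version, as in \cite{AJSW,GMP}.

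\begin{definition}
The \emph{diagonal Frobenius number} $\Fd(A)$ is the least $t\in\ZZ_{\ge0}$ with the following property. For each $b\in\ZZ^k$, if \eqref{eq:SF} has a real solution $x\ge t\cdot\one$, then it has an integer solution.
\end{definition}

Our bounds are stated in terms of sub-determinants.

\begin{definition}
Let $A$ be an integer matrix of full rank $r$. List the absolute values of its $r\times r$ sub-determinants in non-increasing order, with repetitions. The first entry is $\Delta(A)$. The second is $\Delta'(A)$, which is taken to be $0$ if $A$ is square. We write $\Delta,\Delta'$ when the matrix is clear, and put
\[
\theta(A)=\frac{\Delta\cdot\Delta'}{\Delta+\Delta'}\le\frac{\Delta}{2}.
\]
\end{definition}

Aliev and Henk \cite{AH} proved
\begin{equation}\label{eq:AH}
\Fd(A)\le\frac{n-k}{2}\sqrt{n\cdot\det(AA^\top)}.
\end{equation}
Let $\rho$ be the largest Euclidean norm of a column of $A$. Aggarwal, Joux, Santha and W\k{e}grzycki \cite{AJSW} obtained
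\begin{equation}\label{eq:AJSW}
\Fd(A)\le(n-k)\cdot\ceil{\rho}^k,
\end{equation}
together with examples for which $\Fd(A)>\rho^k/(20k)$. Bach, Eisenbrand, Rothvoss and Weismantel \cite{BERW} gave the bound $k\cdot(2k\|A\|_{\max}+1)^k$, which does not involve $n$. The best estimate known to us is that of Gribanov, Malyshev and Pardalos \cite{GMP}:
\begin{equation}\label{eq:GMP}
\Fd(A)\le\Delta+O\Bigl(\min\bigl\{\log k,\ \sqrt{\log k\cdot\log(n-k)}\bigr\}\Bigr).
\end{equation}
To find the integer solution under \eqref{eq:GMP}, their algorithm needs either a base of determinant $\Delta$ or $2^k\cdot\mathrm{poly}$ time. Their polynomial-time guarantees are weaker, for instance $t=O(\Delta\log k)$ or $t=\Delta+O(\sqrt k\log k)$.

Our main result replaces these estimates by the optimal one. Compared with \eqref{eq:GMP},
\begin{itemize}
\item it depends on neither $k$ nor $n$;
\item it is exact, even when $t$ is allowed to be a real number;
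\item it comes with an unconditional polynomial-time algorithm.
\end{itemize}

\begin{restatable}{theorem}{ThDiag}\label{th:diag}
For every matrix $A$ as in Problem~\ref{pr:SF},
\[
\Fd(A)\le\floor{\Delta/2}.
\]
Moreover, if $\Delta\ge2$ and \eqref{eq:SF} has a real solution with
\[
x>(\Delta/2-1)\cdot\one,
\]
then it has an integer solution, and one can be found in polynomial time.
\end{restatable}

The first assertion has a short proof, and most of the paper is devoted to the second. The short proof gives somewhat more, and it also sharpens \eqref{eq:AH} and \eqref{eq:AJSW}.

\begin{restatable}{theorem}{ThDiagTheta}\label{th:diagtheta}
If \eqref{eq:SF} has a real solution $x\ge\floor{\theta(A)}\cdot\one$, then it has an integer solution, and one can be found in polynomial time. In particular,
\[
\Fd(A)\le\floor{\theta(A)}\le\min\Bigl\{\frac{\Delta}{2},\ \sqrt{\frac{\det(AA^\top)}{8}},\ \frac{\rho^k}{2}\Bigr\}.
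\]
\end{restatable}

None of the three constants can be improved.

\begin{restatable}{proposition}{PropDiag}\label{prop:diag}
Let $n>k\ge1$.
\begin{enumerate}
\item If $k\ge2$, then for every $\Delta\ge2$ there is a system \eqref{eq:SF} with $\Delta(A)=\Delta$ that has a real solution $x\ge(\Delta/2-1)\cdot\one$ and no integer solution. For its matrix, $\Fd(A)=\floor{\Delta/2}$.
\item There are $k\times n$ matrices with arbitrarily large $\det(AA^\top)$ and $\Fd(A)\ge\sqrt{\det(AA^\top)/8}-1$.
\item For every integer $N\ge1$ there is a $k\times n$ matrix with $\rho\le N+2$ and $\Fd(A)\ge\floor{N^k/2}$.
\end{enumerate}
\end{restatable}

\subsection{Diagonal Frobenius Number for Slacks}

As in \cite{GMP}, the proofs are carried out for the more general problem \emph{in the canonical form}.

\begin{problem}\label{pr:CF}
Given $b\in\ZZ^{n+k}$ and a matrix $A\in\ZZ^{(n+k)\times n}$ of rank $n$, find an integer solution of
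\begin{equation}\label{eq:CF}\tag{CF}
Ax\le b.
\end{equation}
\end{problem}

\begin{definition}[\cite{GMP}]
The \emph{diagonal Frobenius number for slacks} $\Fs(A)$ is the least $t\in\ZZ_{\ge0}$ with the following property. For each $b\in\ZZ^{n+k}$, if $b-Ax\ge t\cdot\one$ for some $x\in\RR^n$, then \eqref{eq:CF} has an integer solution.
\end{definition}

In \cite{GMP} the value $t=0$ is excluded, which matters only when $\Fs(A)=0$ in our sense. That paper bounds $\Fs(A)$ from above by $\Delta+O(\log k)$ and gives an example with $\Fs(A)\ge(\Delta-2)/2$. We show that this example is extremal.

\begin{restatable}{theorem}{ThSlack}\label{th:slack}
For every matrix $A$ as in Problem~\ref{pr:CF},
\[
\Fs(A)\le\floor{\Delta/2}.
\]
Moreover, if $\Delta\ge2$ and some $x\in\RR^n$ satisfies
\[
b-Ax>(\Delta/2-1)\cdot\one,
\]
then \eqref{eq:CF} has an integer solution, and one can be found in polynomial time.
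\end{restatable}

\begin{restatable}{theorem}{ThSlackTheta}\label{th:slacktheta}
If some $x\in\RR^n$ satisfies $b-Ax\ge\floor{\theta(A)}\cdot\one$, then \eqref{eq:CF} has an integer solution, and one can be found in polynomial time.
\end{restatable}

Theorem~\ref{th:slack} can also be read as a bound on the covering radius of the lattice $A\ZZ^n$ in the maximum norm.

\begin{restatable}{corollary}{CorRound}\label{cor:round}
If $\Delta\ge2$, then for every $x\in\RR^n$ there is $z\in\ZZ^n$ with $\|Ax-Az\|_\infty\le\Delta/2$. For rational $x$, it can be found in polynomial time.
\end{restatable}

The bound is attained by $A=(\Delta)$ and $x=1/2$. The assumption $\Delta\ge2$ is needed: for the rows $(1,0),(0,1),(1,1)$ and $x=(1/3,1/3)^\top$, the least error is $2/3$. The example of \cite{GMP} shows that Theorem~\ref{th:slack} is sharp for all sizes.

\begin{restatable}{proposition}{PropSlack}\label{prop:slack}
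For all $\Delta\ge2$ and $n,k\ge1$, there is a system \eqref{eq:CF} with $\Delta(A)=\Delta$ that has no integer solution, although $b-Ax\ge(\Delta/2-1)\cdot\one$ for some real $x$. For its matrix, $\Fs(A)=\floor{\Delta/2}$.
\end{restatable}

Here is an outline of the proofs. We tighten all inequalities and apply Gomory's relaxation at a vertex of the tightened system, allowing corrections of both signs. This gives Theorem~\ref{th:slacktheta}. To reach the threshold $\Delta/2-1$, we identify the two situations in which the correction can be too long, called \emph{antipodal} and \emph{critical} (Section~\ref{sec:gomory}). The antipodal situation can always be avoided (Section~\ref{sec:node}), and this settles even $\Delta$. For odd $\Delta\ge5$, a critical point yields either a solution or a row divisible by $\Delta$, and the second outcome cannot occur twice. For $\Delta=3$ we solve a doubled system and use the reflection in the resulting half-integral point.

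\subsection{Complexity Model and Other Assumptions}

Polynomial time refers to the binary encoding length of the input. The algorithms receive only $A$ and $b$, and they do not compute $\Delta$. They use Hermite normal forms, linear Diophantine systems and linear programming, including the computation of vertices, edges and facets of a polyhedron given by inequalities. All these tasks are solvable in polynomial time \cite{Sch}.

\begin{remark}\label{rm:gcd}
The assumption $A\ZZ^n=\ZZ^k$ says that the $k\times k$ sub-determinants of $A$ are coprime. Suppose instead that their greatest common divisor is $d$ and that $b\in A\ZZ^n$. Multiplying $A$ and $b$ by the inverse of a basis matrix of $A\ZZ^n$ preserves the solutions and divides these sub-determinants by $d$. Our results then apply with $\Delta/d$ and $\Delta'/d$ in place of $\Delta$ and $\Delta'$.
\end{remark}

\subsection{Other Related Work}

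The group relaxation is due to Gomory \cite{Gom65,Gom69}. It is known to give a feasible integer point when the non-basic slacks at a vertex are large enough in terms of $\Delta$ \cite{OPW,PSW,GSMP}. The construction of that point from the Hermite normal form appears in \cite{GV}. In \cite{GMP}, a suitable vertex is produced by rounding the right-hand side with discrepancy bounds, and this step is the source of the logarithmic term in \eqref{eq:GMP}.

For $\Delta=2$, Theorem~\ref{th:slack} is the theorem of Veselov and Chirkov \cite{VC} that a full-dimensional bimodular polyhedron contains an integer point. Our Lemma~\ref{lm:node} extends their argument to arbitrary $\Delta$.

A related line of research bounds the width of lattice-free polyhedra. Henk, Kuhlmann and Weismantel \cite{HKW} connected this width with diameters of finite abelian groups. They proved that a lattice-free simplex has lattice width less than $\floor{\delta/2}$, where $\delta$ is its least nonzero maximal sub-determinant. Short words in a finite abelian group are also the basic tool here.

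N\"agele, Santiago and Zenklusen \cite{NSZ} showed that an infeasible totally unimodular system with a congruence modulo $m$ has width at most $m-2$ in the direction of some row. Celaya, Kuhlmann, Paat and Weismantel \cite{CKPW} proved the bound $\Delta-2$ when all maximal sub-determinants lie in $\{0,\pm h,\pm2h\}$. If they lie in $\{0,\pm\Delta\}$, the existence part of Theorem~\ref{th:slack} can be derived from these results. We take from this line of work the idea of selecting a few circuits from a conformal decomposition. For general matrices, the bound on the facet width in \cite{CKPW} is $\frac{4n+2}{9}\Delta-1$, which grows with the dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{List of Notations}

Except in Sections~\ref{sec:connection} and~\ref{sec:SFproofs}, the matrix $A$ is as in Problem~\ref{pr:CF}. In all lemmas about such matrices, $\Delta$ may be any integer upper bound on $\Delta(A)$. Inequalities between vectors, including strict ones, and the operations $\floor{\cdot},\ceil{\cdot}$ are componentwise.
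\begin{itemize}
\item $a_i$ is the $i$-th row of $A$, and $A_\SC$ is the sub-matrix with rows in $\SC$. We put $\|u\|_A=\|Au\|_\infty$.
\item $[u]$ is the class of $u$ in $\RR^n/\ZZ^n$. The \emph{order} of $u$ is the order of $[u]$. A point $u$ is \emph{half-integral} if $2u\in\ZZ^n$.
\item A \emph{base} is a set $\BC$ of $n$ indices of linearly independent rows, and $\delta_\BC=|\det A_\BC|$. The \emph{columns of $\BC$} are the columns $c_j$, $j\in\BC$, of $A_\BC^{-1}$. Thus $a_jc_j=1$, and $a_ic_j=0$ for $i\in\BC\setminus\{j\}$.
\item $\Lambda_\BC=A_\BC^{-1}\ZZ^n$ and $G_\BC=\Lambda_\BC/\ZZ^n$. The group $G_\BC$ has order $\delta_\BC$ and is generated by the classes $[c_j]$.
\item $\TC(x)=\{i: a_ix\in\ZZ\}$. A point $v$ is a \emph{node} if $\TC(v)$ contains a base. Any base $\BC\subseteq\TC(v)$ is called a \emph{base of $v$}. For such a base, $v\in\Lambda_\BC$.
\item For $\SC\subseteq\TC(x)$, we put $H(x,\SC)=\{u: A_\SC u=A_\SC x\}$.
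\item The \emph{cell} of $x$ is the polytope $R(x)=\{u:\floor{Ax}\le Au\le\ceil{Ax}\}$.
\end{itemize}
The cell $R(x)$ contains $x$, its affine hull is $H(x,\TC(x))$, and its vertices are nodes. If $x$ satisfies a system $Au\le\beta$ with integer $\beta$, then so does every point of $R(x)$.

By Cramer's rule, $\delta_\BC|a_ic_j|$ is the absolute value of the determinant of $A_\BC$ with row $j$ replaced by $a_i$. Hence
\begin{equation}\label{eq:cramer}
\|c_j\|_A\le\Delta/\delta_\BC.
\end{equation}

\subsection{The Hermite Normal Form}

For a base $\BC$, one can compute a unimodular matrix $Q$ such that $A_\BC Q$ is lower triangular with positive diagonal entries $h_j$, $j\in\BC$. Their product is $\delta_\BC$, so
\begin{equation}\label{eq:sumprod}
\sum_{j:\,h_j\ge2}h_j\le\delta_\BC.
\end{equation}
The next lemma is the rounding of \cite{GV,GMP}, with a free choice of residues.

\begin{lemma}\label{lm:hnf}
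Let $v\in\Lambda_\BC$. For each $j$ with $h_j\ge2$, let $I_j$ be a closed interval of length $h_j$. Then one can find in polynomial time an integer vector $y$ such that
\[
v+\sum_{j\in\BC}y_jc_j\in\ZZ^n,
\]
where $y_j\in I_j$ if $h_j\ge2$, and $y_j=0$ if $h_j=1$.
\end{lemma}

\begin{proof}
The point $v+A_\BC^{-1}y$ is integer exactly when $y=A_\BC Q\xi-A_\BC v$ with $\xi\in\ZZ^n$. Choose the coordinates of $\xi$ one after another. Once the earlier coordinates are fixed, $y_j$ ranges over a full residue class modulo $h_j$ as $\xi_j$ varies.
\end{proof}

\subsection{Circuits and Conformal Decompositions}

At a node of order $\Delta$, the rows in $\TC(v)$ behave like a totally unimodular system. We need the standard conformal decomposition for such systems, and include its proof.

\begin{lemma}\label{lm:circ}
Let $v$ be a node of order $\Delta$. Put $\TC=\TC(v)$ and $\Lambda=\ZZ^n+\ZZ v$. Call a vector a \emph{circuit} if, up to sign, it is a column of a base of $v$.
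\begin{enumerate}
\item Every base $\BC$ of $v$ has $\Lambda_\BC=\Lambda$. Every circuit $c$ lies in $\Lambda$ and satisfies $\|c\|_A\le1$. In particular, $a_ic\in\{0,\pm1\}$ for $i\in\TC$.
\item Every $u\in\Lambda$ can be written in polynomial time as $u=\sum_{l=1}^r\lambda_lu_l$, where $r\le n$, the $\lambda_l$ are positive integers, and the $u_l$ are circuits with
\[
a_iu_l\in\{0,\sign(a_iu)\}\quad\text{for all }i\in\TC.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_\BC$ has at most $\Delta$ elements and contains $[v]$. So $\delta_\BC=\Delta$ and $\Lambda_\BC=\Lambda$. Together with \eqref{eq:cramer}, this proves the first claim.

Let $u\in\Lambda$ be nonzero. Consider the cone of vectors $w$ such that, for all $i\in\TC$, the number $a_iw$ is zero or has the same sign as $a_iu$. This cone is pointed and contains $u$. An extreme ray is annihilated by $n-1$ independent rows from $\TC$, so it is spanned by a circuit $u_1$. Put $\lambda_1=\min\{|a_iu|: i\in\TC,\ a_iu_1\ne0\}$. Then $u-\lambda_1u_1$ lies in $\Lambda$ and in the same cone. The rows from $\TC$ that vanish on it have larger rank than those that vanish on $u$. After at most $n$ such steps we reach $\zero$.
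\end{proof}

\section{From the Standard Form to the Canonical Form}\label{sec:connection}

We use a special case of the reduction in \cite[Lemma~5]{GSMP}.

\begin{lemma}\label{lm:reduction}
Let $A,b$ be as in Problem~\ref{pr:SF}, with $n>k$. One can compute in polynomial time $\hat b\in\ZZ^n$ and $\hat A\in\ZZ^{n\times(n-k)}$ of rank $n-k$ with the following properties.
\begin{enumerate}
\item The map $\hat x\mapsto\hat b-\hat A\hat x$ is a bijection from $\RR^{n-k}$ onto $\{x:Ax=b\}$, and integer points correspond to integer points.
\item $\Delta(\hat A)=\Delta(A)$ and $\Delta'(\hat A)=\Delta'(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A\ZZ^n=\ZZ^k$, the Hermite normal form gives a unimodular matrix $U=(U_1\ \hat A)$ with $AU=(I_k\ \zero)$. The first claim holds with $\hat b=U_1b$. The matrix $A$ consists of the first $k$ rows of $U^{-1}$. By Jacobi's identity for complementary minors, the sub-determinant of $A$ on any $k$ columns equals, up to sign, the sub-determinant of $\hat A$ on the complementary $n-k$ rows.
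\end{proof}

\section{Two-Sided Rounding in Gomory's Relaxation}\label{sec:gomory}

Let $\BC$ be a base of a node $v$. Gomory's relaxation looks for an integer point $z=v+\sum_jy_jc_j$ with all $y_j$ of one sign. We allow both signs. By \eqref{eq:cramer},
\begin{equation}\label{eq:word}
\|z-v\|_A\le\|y\|_1\cdot\Delta/\delta_\BC.
\end{equation}
One can always achieve $\|y\|_1\le\delta_\BC/2$. We now describe the cases in which it is hard to do better.

\begin{definition}\label{def:pairs}
Let $\BC$ be a base of a node $v$, with $\delta=\delta_\BC\ge2$. Consider two conditions.
\begin{enumerate}
\item[(i)] $G_\BC$ is cyclic with a generator $g$ such that $[c_j]\in\{0,g,-g\}$ for all $j\in\BC$, and $[v]=-\floor{\delta/2}\,g$.
\item[(ii)] $G_\BC\cong(\ZZ/2\ZZ)^2$, and $[v]$ differs from $0$ and from every $[c_j]$.
\end{enumerate}
The pair $(v,\BC)$ is \emph{antipodal} if (ii) holds, or if (i) holds and $\delta$ is even. It is \emph{critical} if (i) holds and $\delta=\Delta$ is odd. A pair with $\delta_\BC=1$ is neither.
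\end{definition}

Both conditions can be tested in polynomial time. We will use the following property:
\begin{equation}\label{eq:anti}
\text{if $(v,\BC)$ is antipodal, then $v$ has order $2$ and $[v]$ is determined by $\BC$.}
\end{equation}
Indeed, in case (i) the class $[v]$ is the only element of order $2$. In case (ii) the generators $[c_j]$ include at least two of the three nonzero elements.

\begin{lemma}\label{lm:round}
Let $\Delta\ge2$, and let $\BC$ be a base of a node $v$. If $(v,\BC)$ is neither antipodal nor critical, then one can find in polynomial time $z\in\ZZ^n$ with $\|z-v\|_A<\floor{\Delta/2}$.
\end{lemma}

\begin{proof}
We may assume that $v\notin\ZZ^n$, so $\delta=\delta_\BC\ge2$. Call an integer vector $y$ \emph{short} if $v+\sum_jy_jc_j\in\ZZ^n$ and $\|y\|_1\le\delta/2-1$. A short vector suffices, since \eqref{eq:word} then gives
\[
\|z-v\|_A\le\Delta/2-\Delta/\delta\le\Delta/2-1<\floor{\Delta/2}.
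\]

\emph{Case 1: $\delta=4$.} If $[v]=\pm[c_j]$ for some $j$, then a signed unit vector is short. Suppose not. If $G_\BC$ is not cyclic, then (ii) holds. If it is cyclic, then some $g=[c_j]$ generates it. So $[v]=2g$, no column has class $2g$, and (i) holds. In both cases the pair is antipodal, which is excluded.

\emph{Case 2: $\delta\ne4$ and at least two of the $h_j$ exceed $1$.} Lemma~\ref{lm:hnf} with $I_j=[-h_j/2,h_j/2]$ gives $\|y\|_1\le\sum_j\floor{h_j/2}$. If $\delta=6$, this sum is $2=\delta/2-1$. Otherwise $\delta\ge8$. Let $h$ be one of the $h_j$ that exceed $1$, so that $2\le h\le\delta/2$. Then
\[
\sum_{j:\,h_j\ge2}h_j\le h+\delta/h\le2+\delta/2\le\delta-2,
\]
and $y$ is short.

\emph{Case 3: $\delta\ne4$ and exactly one $h_j$ exceeds $1$.} By Lemma~\ref{lm:hnf}, the class $[c_j]$ generates $G_\BC$, and we can express any element as a multiple of it. Choose $g=\pm[c_j]$ so that $[v]=-\kappa g$ with $0\le\kappa\le\floor{\delta/2}$. Write $[c_l]=\pm\mu_lg$ with $0\le\mu_l\le\floor{\delta/2}$ for all $l\in\BC$.

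If $\kappa<\floor{\delta/2}$, then $\kappa$ steps along $\pm c_j$ give a short vector. If $\kappa=\floor{\delta/2}$ and some $\mu_l\ge2$, then one step along $\pm c_l$ and $\kappa-\mu_l$ steps along $\pm c_j$ give a short vector. Otherwise (i) holds. Since the pair is neither antipodal nor critical, $\delta$ is odd and $\delta<\Delta$. Then $\kappa=(\delta-1)/2$ steps along $\pm c_j$ reach an integer point $z$ with
\[
\|z-v\|_A\le\frac{\Delta}{2}-\frac{\Delta}{2\delta}<\frac{\Delta-1}{2}\le\floor{\Delta/2}.\qedhere
\]
\end{proof}

\section{How to Find a Sufficiently Good Node}\label{sec:node}

The next lemma shows that antipodal pairs can always be avoided. Its proof descends through faces whose affine hulls contain integer points, until a row with a nontrivial divisor appears.

\begin{lemma}\label{lm:node}
Let $x\in\QQ^n$ and $\SC\subseteq\TC(x)$, and suppose that $H=H(x,\SC)$ contains an integer point. Then one can find in polynomial time a node $v\in H$ and a base $\BC$ of $v$ such that $(v,\BC)$ is not antipodal and
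\begin{equation}\label{eq:near}
\ceil{Ax}-\one\le Av\le\floor{Ax}+\one.
\end{equation}
\end{lemma}

\begin{proof}
Move $x$ slightly inside $H$, along a direction on which every row that is non-constant on $H$ is nonzero. This gives $x'\in H$ such that $\ceil{Ax}-\one<Ax'<\floor{Ax}+\one$ and $a_ix'\notin\ZZ$ for all rows non-constant on $H$. The cell $R=R(x')$ has affine hull $H$, and all its points satisfy \eqref{eq:near}.

Let $p$ be a vertex of $R$. If $p\in\ZZ^n$, return $p$ with any base. Otherwise start with $F=R$. As long as $F$ has a facet that contains $p$ and whose affine hull contains an integer point, replace $F$ by this facet. At the end, $\aff F$ contains an integer point, so $\dim F\ge1$. Let $L$ be the linear space parallel to $F$.

Choose a facet $F'$ of $F$ that contains $p$, and an edge $[p,p']$ of $F$ that does not lie in $F'$. There is $i\in\TC(p)$ such that $\aff F'=\{u\in\aff F: a_iu=a_ip\}$. We have
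\begin{equation}\label{eq:divisor}
\{a_iu: u\in L\cap\ZZ^n\}=h\ZZ\quad\text{with }h\ge2,
\end{equation}
because $h=1$ would give an integer point in $\aff F'$.

Take $n-1$ independent rows from $\TC(p)$ that are constant on $[p,p']$. Together with $i$, they form a base $\BC$ of $p$. Its column $c_i$ is parallel to the edge, so $c_i\in L$ and $p'=p+\tau c_i$ with $\tau=a_i(p'-p)$. Both endpoints lie in one cell, so $0<|\tau|\le1$.

If $(p,\BC)$ is not antipodal, return it. If $p'$ is not half-integral, return $p'$ with any base; by \eqref{eq:anti}, this pair is not antipodal. In the remaining case both $p$ and $p'$ are half-integral. Then $2\tau c_i\in L\cap\ZZ^n$, and \eqref{eq:divisor} gives $2\tau\in h\ZZ$. Hence $|\tau|=1$, and $\BC$ is a base of $p'$. Since $a_ic_i=1$, \eqref{eq:divisor} also shows that $c_i\notin\ZZ^n$. So $[p']\ne[p]$. By \eqref{eq:anti}, the pair $(p',\BC)$ is not antipodal, and we return it.
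\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Section~\ref{sec:CFproofs} treats the canonical form. Section~\ref{sec:SFproofs} deduces the results for the standard form.

\subsection{Proofs for Systems in the Canonical Form}\label{sec:CFproofs}

We begin with the integer bound.

\ThSlackTheta*

\begin{proof}
Put $\theta=\theta(A)$. Let $M\ge\Delta(A)$ be an integer computed from Hadamard's inequality. By linear programming, find the largest integer $t\le M$ for which $\{u: Au\le b-t\cdot\one\}$ is nonempty. By assumption, $t\ge\floor{\theta}$. Let $v$ be a vertex of this polyhedron. It is a node. Let $\BC$ be a base of $v$, and put $\delta=\delta_\BC$.

For $j\in\BC$, define
\[
p_j=\delta\cdot\max_ia_ic_j>0,\qquad q_j=\delta\cdot\max\bigl\{0,\ \max_i(-a_ic_j)\bigr\}.
\]
If $q_j>0$, then by Cramer's rule $p_j$ and $q_j$ are the absolute determinants of two different bases. The function $pq/(p+q)$ is symmetric and increasing in each argument. So $p_jq_j/(p_j+q_j)\le\theta$, and this also holds if $q_j=0$. Apply Lemma~\ref{lm:hnf} with
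\[
I_j=\Bigl[-\frac{h_jp_j}{p_j+q_j},\ \frac{h_jq_j}{p_j+q_j}\Bigr],
\]
and let $z=v+\sum_jy_jc_j\in\ZZ^n$. For every row $i$ and every $y_j\in I_j$ we have $y_j\,a_ic_j\le h_j\theta/\delta$. By \eqref{eq:sumprod}, $a_i(z-v)\le\theta<t+1$. Therefore $Az<b+\one$, and by integrality $Az\le b$.
\end{proof}

We turn to the real threshold. In Lemmas~\ref{lm:even}--\ref{lm:three}, the input consists of $A$, $b$, an integer $\Delta\ge\max\{\Delta(A),2\}$ and a point $x\in\QQ^n$ with $b-Ax>(\Delta/2-1)\cdot\one$. Put
\[
s=\floor{\Delta/2},\qquad b'=b-(s-1)\cdot\one,\qquad\PC'=\{u:Au\le b'\}.
\]
Then
\begin{equation}\label{eq:hyp}
Ax<b'\ \text{ for even }\Delta,\qquad Ax<b'-\tfrac12\cdot\one\ \text{ for odd }\Delta.
\end{equation}
By integrality,
\begin{equation}\label{eq:accept}
v\in\PC',\quad z\in\ZZ^n,\quad\|z-v\|_A<s\qquad\Longrightarrow\qquad Az\le b.
\end{equation}
Below, a \emph{solution} means an integer solution of \eqref{eq:CF}.

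\begin{lemma}\label{lm:even}
One can find in polynomial time either a solution or a critical pair $(v,\BC)$ with $v\in\PC'$. In particular, for even $\Delta$ one finds a solution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:node} to $x$ with $\SC=\emptyset$. Since $Ax<b'$, we get $Av\le\floor{Ax}+\one\le b'$. The pair is not antipodal. If it is not critical, then Lemma~\ref{lm:round} and \eqref{eq:accept} give a solution. For even $\Delta$ there are no critical pairs.
\end{proof}

\begin{lemma}\label{lm:critical}
Let $\Delta=2s+1\ge5$, and let $(v,\BC)$ be a critical pair with $v\in\PC'$. Then one can find in polynomial time either a solution or an index $i$ such that all entries of $a_i$ are divisible by $\Delta$ and
\[
a_iv=b'_i\equiv s+1\pmod\Delta.
\]
\end{lemma}

\begin{proof}
Let $g$ be as in Definition~\ref{def:pairs}. The class $[v]=-sg$ has order $\Delta$, because $s$ and $2s+1$ are coprime. So Lemma~\ref{lm:circ} applies, and we use its notation.

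Write $[c_j]=\varepsilon_jg$ with $\varepsilon_j\in\{0,\pm1\}$, and define the row vector $\psi=\sum_{j\in\BC}\varepsilon_ja_j$. Every $u\in\Lambda$ equals $\sum_j(a_ju)c_j$. Hence
\[
\psi u\in\ZZ\quad\text{and}\quad[u]=(\psi u)\,g\qquad\text{for all }u\in\Lambda.
\]
It follows that all entries of $\psi$ are divisible by $\Delta$, and that $\psi v\equiv-s\equiv s+1\pmod\Delta$. It also follows that $v+u\in\ZZ^n$ whenever $u\in\Lambda$ and $\psi u=s$. Among the vectors $\pm c_j$ there is a circuit $w_0$ with $\psi w_0=1$.

Let $\EC=\{i:a_iv=b'_i\}\subseteq\TC$, and consider the linear program
\begin{equation}\label{eq:LP}
\sup\{\psi u: A_\EC u\le\one\}.
\end{equation}

Suppose first that its value is at most $1$. By duality, $\psi=\sum_{i\in\EC}\lambda_ia_i$ with $\lambda\ge\zero$ and $\sum_i\lambda_i\le1$, where the rows with $\lambda_i>0$ may be taken independent. Extend these rows to a base of $v$. Each positive $\lambda_i$ is the value of $\psi$ on a column of this base, so it is an integer. Since $\psi\ne\zero$, we get $\psi=a_i$ for some $i\in\EC$. This is the required index.

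Now suppose that \eqref{eq:LP} has a feasible point $u'$ with $\psi u'>1$. Let $u$ be a vertex that maximizes $\psi$ over the polytope $\{w:\floor{A_\TC u'}\le A_\TC w\le\ceil{A_\TC u'}\}$. Then $u\in\Lambda$, $A_\EC u\le\one$ and $\psi u\ge2$. Decompose $u=\sum_l\lambda_lu_l$ by Lemma~\ref{lm:circ}. There are two cases.

\emph{Case 1: $\psi u_l\le1$ for all $l$.} Counted with the multiplicities $\lambda_l$, at least two summands $w_1,w_2$ satisfy $\psi w_1=\psi w_2=1$. The decomposition is conformal, so $a_i(w_1+w_2)\le\max\{0,a_iu\}\le1$ for $i\in\EC$. The point $z=v+w_1+(s-1)w_2$ is integer. For $i\in\EC$, since $s\ge2$,
\[
a_iz\le b'_i+1+(s-2)=b_i.
\]
For $i\notin\EC$ we have $a_iv<b'_i$, so $a_iz<b'_i+s=b_i+1$. Thus $z$ is a solution.

\emph{Case 2: $\psi u_l\ge2$ for some $l$.} Up to sign, $u_l$ is a column of a base $\BC'$ of $v$. Pass from $\BC$ to $\BC'$ through bases of $v$, by at most $n$ exchanges of one row. Suppose that row $i$ replaces row $j$ in a base with columns $c_m$. Then $a_ic_j=\pm1$, and the new columns are
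\[
\pm c_j\qquad\text{and}\qquad c_m-(a_ic_m)(a_ic_j)\,c_j\quad(m\ne j).
\]
Since $|a_ic_m|\le1$, the integer $\max_m|\psi c_m|$ at most doubles in one exchange. It equals $1$ for $\BC$ and is at least $2$ for $\BC'$. So it equals $2$ for some base on the way, which gives a circuit $w$ with $\psi w=2$. The point $z=v+w+(s-2)w_0$ is integer, and $\|z-v\|_A\le s-1$. By \eqref{eq:accept}, it is a solution.
\end{proof}

\begin{lemma}\label{lm:odd}
If $\Delta\ge5$ is odd, then one can find a solution in polynomial time.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lm:even} and~\ref{lm:critical}, we may assume that we have $v\in\PC'$ and a row $a_i$ divisible by $\Delta$ with $a_iv=b'_i\equiv s+1\pmod\Delta$. By \eqref{eq:hyp}, the segment $[v,x]\subseteq\PC'$ contains a point $x'$ with $b'_i-1\le a_ix'<b'_i-1/2$. Let $v'$ be a vertex that minimizes $a_i$ over $R(x')\subseteq\PC'$. Then
\begin{equation}\label{eq:vprime}
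b'_i-1\le a_iv'<b'_i-1/2.
\end{equation}
The number $2b'_i-1$ is a multiple of $\Delta$, and $2a_iv'$ lies in $[2b'_i-2,\,2b'_i-1)$. So $2a_iv'$ is not a multiple of $\Delta$, and $v'$ is not half-integral.

Take any base of $v'$. By \eqref{eq:anti}, the resulting pair is not antipodal. Lemma~\ref{lm:round} with \eqref{eq:accept}, or Lemma~\ref{lm:critical}, now gives either a solution or a nonzero row $a_l$ divisible by $\Delta$ with $a_lv'=b'_l$. We show that the second outcome is impossible.

If $a_i$ and $a_l$ were independent, a base containing both would have determinant divisible by $\Delta^2$. So they are parallel. The integer vectors $a_i/\Delta$ and $a_l/\Delta$ are primitive, since otherwise some base would have determinant at least $2\Delta$. Hence $a_l=\pm a_i$.

If $a_l=a_i$, then $a_lv=b'_i>a_iv'=b'_l$, which contradicts $v\in\PC'$. If $a_l=-a_i$, then \eqref{eq:hyp} and \eqref{eq:vprime} give the contradiction
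\[
1<(b'_i-a_ix)+(b'_l-a_lx)=b'_i+b'_l=b'_i-a_iv'\le1.\qedhere
\]
\end{proof}

The proof of Lemma~\ref{lm:critical} needs $s\ge2$, so the last case requires a different argument.

\begin{lemma}\label{lm:three}
If $\Delta=3$, then one can find a solution in polynomial time.
\end{lemma}

\begin{proof}
Here $b'=b$ and $Ax<b-\frac12\cdot\one$. We use two observations.

First, every node $v$ returned by Lemma~\ref{lm:node} is integer or has order $3$. Indeed, a non-integer node with a base of determinant $2$ forms an antipodal pair.

Second, let $v$ be a node of order $3$, and let $y$ be half-integral. Then
\begin{equation}\label{eq:star}
\SC\subseteq\TC(v)\cap\TC(y)\qquad\Longrightarrow\qquad H(y,\SC)\cap\ZZ^n\ne\emptyset.
\end{equation}
To see this, extend a maximal independent subset of $\SC$ to a base $\BC$ of $v$. Since $A_\SC y$ is integer, $H(y,\SC)$ contains a point $u\in\Lambda_\BC$. By Lemma~\ref{lm:circ}, $3u\in\ZZ^n$. So $3u-2y$ is an integer point of $H(y,\SC)$.

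\emph{Step 1: a half-integral point.} We have $A(2x)<2b-\one$. Lemma~\ref{lm:node}, applied to $2x$ with $\SC=\emptyset$, gives a node $v_1$ with $Av_1\le2b-\one$. If $v_1$ is integer, put $y=v_1/2$. Otherwise some column of a base of $v_1$ is non-integer. Taken with a suitable sign, it is a circuit $c$ with $v_1+c\in\ZZ^n$, and we put $y=(v_1+c)/2$. In both cases $y$ is half-integral, and $Ay\le b$ because $\|c\|_A\le1$.

Let $\EC=\{i:a_iy=b_i\}$. In the first case $\EC$ is empty. In the second case, $i\in\EC$ forces $a_iv_1=2b_i-1$, so $\EC\subseteq\TC(v_1)$ and \eqref{eq:star} applies. In both cases $H(y,\EC)$ contains an integer point.

\emph{Step 2: two symmetric nodes.} By adding rows one at a time, find an inclusion-maximal set $\SC$ such that $\EC\subseteq\SC\subseteq\TC(y)$ and $H(y,\SC)$ contains an integer point. Apply Lemma~\ref{lm:node} to $y$ and $\SC$. Let $v$ be the resulting node, and put $v'=2y-v$. By \eqref{eq:near} and the inclusion $\EC\subseteq\SC$, the rows satisfy the following bounds:
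\[
\begin{array}{l|c|c}
 & |a_i(v-y)|=|a_i(v'-y)| & b_i-a_iy\\ \hline
i\in\SC & =0 & \ge0\\
i\notin\TC(y) & \le1/2 & \ge1/2\\
i\in\TC(y)\setminus\SC & \le1 & \ge1
\end{array}
\]
Hence $Av\le b$ and $Av'\le b$. If $v$ is integer, it is a solution.

Otherwise $v$ has order $3$. Since $v+v'\in\ZZ^n$, we have $[v']=-[v]$ and $\TC(v')=\TC(v)=:\TC$. Note that $\SC\subseteq\TC$. If $i\in\TC\cap\TC(y)$, then \eqref{eq:star} applies to $\SC\cup\{i\}$, and the maximality of $\SC$ gives $i\in\SC$. So no row from $\TC$ belongs to the last line of the table, and
\begin{equation}\label{eq:half}
|a_i(v-y)|=|a_i(v'-y)|\le1/2\qquad\text{for all }i\in\TC.
\end{equation}

\emph{Step 3: a common feasible circuit.} Let $\JC=\{i\in\TC: b_i-a_iy\le1/2\}$. Every row outside $\JC$ is satisfied strictly at both $v$ and $v'$. For $i\in\TC\setminus\JC$, this follows from \eqref{eq:half}. For $i\notin\TC$, it holds because $a_iv$ and $a_iv'$ are not integers.

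For $i\in\JC$ we have $a_ix<b_i-1/2\le a_iy$. Choose a positive integer $N$ such that $N(x-y)\in\ZZ^n$ and the vector $u=v+N(x-y)$ satisfies $A_\JC u\le\zero$. Since $[u]=[v]\ne0$, the decomposition of $u$ from Lemma~\ref{lm:circ} contains a non-integer circuit $c$. The decomposition is conformal, so $A_\JC c\le\zero$.

We have $[c]=\pm[v]$. Therefore $z=w+c$ is integer for one of the two points $w\in\{v,v'\}$. For $i\in\JC$ we get $a_iz\le a_iw\le b_i$. For $i\notin\JC$ we get $a_iz\le a_iw+1<b_i+1$. Thus $z$ is a solution.
\end{proof}

\ThSlack*

\begin{proof}
The bound on $\Fs(A)$ follows from Theorem~\ref{th:slacktheta}, since $\theta(A)\le\Delta/2$.

For the second assertion, let $M\ge\Delta(A)$ be the Hadamard bound used above. Compute an optimal rational solution $(x,t^*)$ of
\[
\max\{t: Ax+t\cdot\one\le b,\ t\le M\}.
\]
By assumption, $t^*>\Delta(A)/2-1$. Let $\bar\Delta$ be the largest integer with $\bar\Delta/2-1<t^*$. Then $\bar\Delta\ge\Delta(A)\ge2$ and $b-Ax>(\bar\Delta/2-1)\cdot\one$. Depending on the value of $\bar\Delta$, apply Lemma~\ref{lm:even}, \ref{lm:odd} or~\ref{lm:three} with $\bar\Delta$ in the role of $\Delta$.
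\end{proof}

\CorRound*

\begin{proof}
Let $\tilde A=\binom{A}{-A}$ and $\tilde b=\floor{\tilde Ax+\frac\Delta2\cdot\one}$. Then $\Delta(\tilde A)=\Delta$ and $\tilde b-\tilde Ax>(\Delta/2-1)\cdot\one$. Theorem~\ref{th:slack} gives $z\in\ZZ^n$ with $\tilde Az\le\tilde b\le\tilde Ax+\frac\Delta2\cdot\one$.
\end{proof}

\PropSlack*

\begin{proof}
Following \cite{GMP}, take the inequalities
\[
-\Delta x_1\le-1,\qquad\Delta x_1\le\Delta-1,\qquad x_j\le0\quad(2\le j\le n),
\]
and add $k-1$ copies of the first one. They force $0<x_1<1$. At the point with $x_1=1/2$ and $x_j=-\Delta$ for $j\ge2$, all slacks are at least $\Delta/2-1$. Hence $\Fs(A)>\Delta/2-1$, and Theorem~\ref{th:slack} gives $\Fs(A)=\floor{\Delta/2}$.
\end{proof}

\subsection{Proofs for Systems in the Standard Form}\label{sec:SFproofs}

\ThDiag*

\ThDiagTheta*

\begin{proof}[Proof of Theorems~\ref{th:diag} and~\ref{th:diagtheta}]
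If $n=k$, then $A$ is unimodular and the claims are trivial. Let $n>k$. By Lemma~\ref{lm:reduction}, the solutions of $Ax=b$ are exactly the slack vectors of the system $\hat A\hat x\le\hat b$. The correspondence preserves integrality, $\Delta$ and $\theta$. So Theorems~\ref{th:slack} and~\ref{th:slacktheta} give the existence and algorithmic statements.

Hadamard's inequality gives $\theta(A)\le\Delta/2\le\rho^k/2$. The harmonic mean of two numbers does not exceed their quadratic mean. Together with the Cauchy--Binet formula, this gives
\[
\theta(A)\le\sqrt{\frac{\Delta^2+(\Delta')^2}{8}}\le\sqrt{\frac{\det(AA^\top)}{8}}.\qedhere
\]
\end{proof}

\PropDiag*

\begin{proof}
We first consider a matrix $A$ with one more column than rows and with coprime maximal sub-determinants. The vector $w$ of its signed maximal sub-determinants generates the integer kernel of $A$. Suppose that $w$ has entries $w_i=p>0$ and $w_j=-q<0$. Let $z^0$ be an integer vector with $z^0_i=-1$, $z^0_j=q-1$ and all other entries large. Put $b=Az^0$.

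The integer solutions of $Ax=b$ are $z^0+\tau w$ with $\tau\in\ZZ$. Nonnegativity requires both $\tau\ge1$ and $\tau\le0$, so \eqref{eq:SF} has no integer solution. On the other hand, $\tau=q/(p+q)$ gives a real solution of $Ax=b$ with
\[
x\ge\Bigl(\frac{pq}{p+q}-1\Bigr)\cdot\one.
\]
Hence $\Fd(A)\ge\floor{pq/(p+q)}$.

Such an example can be enlarged by appending zero columns, and by replacing $A$ with the block-diagonal matrix $\mathrm{diag}(A,1)$ while giving $b$ a large new entry. Neither operation changes $\Delta$ or $\det(AA^\top)$. So one small example for each claim is enough.

For the first claim, take
\[
A=\begin{pmatrix}1&1&0\\1&0&\Delta\end{pmatrix},\qquad w=(\Delta,-\Delta,-1)^\top,
\]
with $p=q=\Delta$. The equality $\Fd(A)=\floor{\Delta/2}$ then follows from Theorem~\ref{th:diag}.

For the second claim, take $A=(N,\ N+1)$. Then $p,q\ge N$, so $\Fd(A)\ge\floor{N/2}$, while $\sqrt{\det(AA^\top)/8}\le(N+1)/2$.

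For the third claim, the same matrix works when $k=1$. For $k\ge2$, let $e_1,\dots,e_k$ be the unit vectors, and take the $k+1$ columns
\[
Ne_1,\quad Ne_2-e_1,\quad\dots,\quad Ne_k-e_{k-1},\quad(N+1)e_k-e_{k-1}.
\]
Their norms are at most $N+2$. Deleting the first column leaves determinant $\pm1$, so the maximal sub-determinants are coprime. Deleting one of the last two columns leaves determinant $N^{k-1}(N+1)$ or $N^k$. The last row is $(0,\dots,0,N,N+1)$, so the last two entries of $w$ have opposite signs. Thus $p,q\ge N^k$ and $\Fd(A)\ge\floor{N^k/2}$.
\end{proof}

\section{Conclusion}

For a given $\Delta\ge2$, the largest value of both $\Fd(A)$ and $\Fs(A)$ is $\floor{\Delta/2}$, and the exact real threshold is $\Delta/2-1$. Above this threshold an integer solution can always be found in polynomial time, so there is no gap between the existential and the algorithmic bounds. The leading constants of the bounds in terms of $\det(AA^\top)$ and of the column norms are optimal as well.

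Our hypothesis asks for one point that has a large slack in all inequalities at once. It is natural to ask whether it is enough for each inequality to have a large slack at some point of the polyhedron. This is the question of bounding the facet width of lattice-free polyhedra by a function of $\Delta$ alone \cite{HKW,CKPW}. It is closely related to dimension-free proximity bounds, for which the sharp value was recently found in the case of two equations \cite{KX}. We do not resolve these questions here.

\end{document}
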